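\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\T}{\mathcal T_2}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\oG}{\overline G}
\newcommand{\uG}{\underline G}
\DeclareMathOperator{\dist}{dist}

\title{Frequency locking of modulated waves by data signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 34D06, 37L15; Secondary: 34C29, 60F10, 60F17, 78A60}
\keywords{Frequency locking, modulated waves, clock recovery, spectral null, cycle slips.}

\begin{document}

\begin{abstract}
A stable modulated wave of an $\mathbb S^1$-equivariant evolution equation is forced by a weak signal that carries a message from a finite-state code. We ask whether the wave locks to the symbol rate. For generic pulses, and outside a discrete set of wave frequencies, the behavior is decided by the spectral density of the code at the detuning. If this density is positive, as it is for independent symbols, there is no locking region: almost every message causes infinitely many cycle slips, and the timing error converges to a diffusion. If it vanishes, we find the sharp region in which every message is locked, the region in which random messages stay locked for an exponentially long time, and the exact exponent of that time. We obtain the same three objects for laser rate equations with large detuning.

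The theory for fixed detuning covers the traveling wave model of multisection lasers. It gives a mathematical description of all-optical clock recovery.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with forced evolution equations
\begin{equation}\label{main}
\frac{du}{dt}=F(u)+\mathcal Bs(t),\qquad
s(t)=\gamma e^{i\alpha t}\sum_{n\ge0}b_n\,a(\beta t-2\pi n).
\end{equation}
The state $u$ belongs to a Banach space, and the pulse $a\in L^2(\R,\C)$ vanishes outside $[0,2\pi]$. The wave frequency $\alpha$, the modulation frequency $\beta>0$ and the amplitude $\gamma>0$ are control parameters. The complex symbols $b_0,b_1,\dots$ form a \emph{message}. The unforced equation is equivariant under a circle action $R_\varphi$ and has an exponentially orbitally stable modulated wave
\begin{equation}\label{mw}
u(t)=R_{\alpha_0t}\,u_0(\beta_0t),\qquad u_0(\psi+2\pi)=u_0(\psi).
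\end{equation}
There are two guiding examples, both with $u=(x,y)$, $x\in\R^m$ and $R_\varphi(x,y)=(x,e^{i\varphi}y)$. The first is the system of rate equations
\begin{equation}\label{ode}
\frac{dx}{dt}=f(x)+g(x)|y|^2,\qquad \frac{dy}{dt}=h(x)y+s(t),\qquad y\in\C .
\end{equation}
The second is the traveling wave model (cf.\ \cite{LRR,Sieber}) for $y=(y^+,y^-)(t,r)\in\C^2$, $0<r<1$:
\begin{equation}\label{tw}
\begin{gathered}
\frac{dx}{dt}=f(x)+\sum_{j=1}^m g_j(x)\int_{\Sigma_j}|y|^2dr,\qquad
\partial_ty^\pm\pm\partial_ry^\pm=(h(r,x)y)^\pm,\\
y^+(t,0)=k_0y^-(t,0)+s(t),\qquad y^-(t,1)=k_1y^+(t,1).
\end{gathered}
\end{equation}
Here the intervals $\Sigma_j$ partition $(0,1)$, the matrix $h$ is independent of $r$ on each of them, and $k_0,k_1\in\C$. In both examples the coefficients are $C^\infty$ in $x$.

Under weak forcing a solution has the form $u(t)\approx R_{\varphi(t)}u_0(\beta t+\psi(t))$. We call it \emph{locked} if the timing error $\psi(t)$ is bounded. For \eqref{ode} with the constant message $b_n\equiv1$ and large $\alpha$, Recke, Samoilenko, Teplinsky, Tkachenko and Yanchuk \cite{RSTTY} found a locking region of width $\gamma^2/\alpha^2$ in $\beta$. We determine what happens when the signal carries information. Let $S$ be the spectral density of the code, and put $\omega=2\pi(\alpha-\alpha_0)/\beta$. In informal terms, the results are these.
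\begin{enumerate}
\item If $S(\omega)>0$, then no $\beta\approx\beta_0$ gives locking at small amplitude. The timing error diffuses, and a cycle slip takes about $\gamma^{-2}$ symbols.
\item If $S(\omega)=0$, or if the detuning in \eqref{ode} is large, there are two nested intervals of values of $\beta$. In the inner one, which may be empty, every message is locked. In the outer one a random message stays locked for about $e^{V/\eps}$ symbols, where $\eps=\gamma^2$ or $\eps=\gamma^2/\alpha^2$, respectively. We determine both intervals and the constant $V$.
\end{enumerate}

In abstract terms the mechanism is as follows. To first order, each symbol shifts the timing by an amount that depends on the phase of the carrier relative to the wave. This phase turns by $\omega$ per symbol, so $N$ symbols produce a shift of size $\gamma|\sum_{n<N}b_ne^{in\omega}|$. The restoring force is of second order and needs $N\sim\gamma^{-2}$ symbols to act. For a constant message with $\omega\notin2\pi\Z$ the sum is bounded, and the restoring force wins. For independent symbols the sum has size $\sqrt N$, and the two effects are comparable for every small $\gamma$. Thus data are not a small perturbation of the periodic problem.

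In physical terms, \eqref{mw} is a self-pulsating state of a laser and $s$ is an injected optical data stream. Locking means that the laser emits one pulse per symbol, that is, it recovers the clock of the stream. This is the purpose of the experiments \cite{Feiste,Sartorius} that motivated \cite{RSTTY}. The condition $S(\omega)=0$ says that the signal has no power on the frequency comb $\alpha_0+\beta_0\Z$ of the laser.

The rigorous results on locking of modulated waves that we know of assume periodic modulation. Small detuning is treated in \cite{RP}, and large detuning in \cite{RSTTY,RSTY}. For semilinear hyperbolic systems, \cite{KR} constructs locked periodic solutions under smooth periodic forcing and leaves the initial value problem and discontinuous forcing aside. Phase diffusion of a limit cycle under external noise is studied formally in \cite{Goldobin} and rigorously in \cite{GPS}. There the noise has no clock to be recovered. Pattern noise and cycle slips are classical topics for electronic synchronizers \cite{AM,Gardner}.

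We borrow several tools. They are the asymptotic phase \cite{Guck}, the coboundary description of spectral nulls \cite{MS}, perturbed test functions \cite{Kushner}, and the use of exponential moments in averaging \cite{Freidlin}. The substitution in Lemma~\ref{large} comes from \cite{RSTTY}. Our reduction is based on the response of the asymptotic phase to a whole word, with an error bound that does not grow with the length of the word. It needs no perturbed invariant manifold and no smooth dependence on $\beta$, which is why it applies to \eqref{tw} and to discontinuous pulses.

Sec.~\ref{s2} states the results. Sec.~\ref{s3} introduces phase coordinates near the wave, and Sec.~\ref{s4} computes their increments over a word. The limit functions that appear in the theorems are constructed in Sec.~\ref{s5}. In Sec.~\ref{s6} we analyze the timing error and complete the proofs.

\section{Main results}\label{s2}

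Let $X$ be a real Banach space and $R_\varphi$ a norm-continuous $2\pi$-periodic group of linear isometries. We use \eqref{main} only through its solution operator $u(t)=\Phi_t(u(0),s)$, $s\in L^2_{\rm loc}$. This operator is continuous in $t$, depends only on $s|_{[0,t]}$, and satisfies
\[
\Phi_{t+t'}(u,s)=\Phi_{t'}(\Phi_t(u,s),s(t+\cdot)),\qquad
\Phi_t(R_\varphi u,e^{i\varphi}s)=R_\varphi\Phi_t(u,s).
\]
By passing to a rotating frame and rescaling time we arrange that
\[
\alpha_0=0,\qquad\beta_0=2\pi .
\]
From now on $\alpha\in\R$ is the detuning, $T=2\pi/\beta$ and $\omega=\alpha T$. The following conditions are assumed throughout.
\begin{itemize}
\item[(A1)] $U(\psi,\varphi)=R_\varphi u_0(\psi)$ is a $C^\infty$ embedding of $(\R/2\pi\Z)^2$. Its image is denoted by $\T$.
\item[(A2)] For all $k$ and $t_1$ there is a neighborhood of $\T\times\{0\}$ in $X\times L^2(0,t_1)$ on which the maps $\Phi_t$, $0\le t\le t_1$, are defined and $C^k$, with uniformly bounded derivatives.
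\item[(A3)] For $u\in\T$ the operator $D_u\Phi_1(u,0)$ has the isolated eigenvalue $1$ of algebraic multiplicity two, and the rest of its spectrum lies in the open unit disc.
\end{itemize}
For \eqref{ode}, condition (A2) is automatic. Conditions (A1) and (A3) are the hypotheses of \cite{RSTTY}, with $2\pi$ the least period of $(x_0,|y_0|)$.

For \eqref{tw}, condition (A2) holds with $X=\R^m\times L^2((0,1),\C^2)$. Indeed, integration of the pure transport equation along characteristics gives a $C_0$-semigroup and a bounded linear map from $s\in L^2(0,t_1)$ to $C([0,t_1],X)$. The remaining terms form a smooth map $X\to X$ whose derivatives are bounded on bounded sets. The variation of constants formula is a Volterra equation with uniquely solvable linearization, so the implicit function theorem in $C([0,t_1],X)$ applies. The same argument works for smooth equations with constant delays.

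A \emph{code} is a finite directed graph in which every edge $e$ carries a symbol $b(e)\in\C$ and a transition probability $\pi(e)>0$. We assume that the transition matrix $\mathsf P$ on the vertices is primitive. A message is a path with edges $e_n:v_n\to v_{n+1}$, and $b_n=b(e_n)$. A random message is the stationary Markov path. We write $\E$ for its expectation and $\E_v$ for the expectation given $v_0=v$. This setting includes independent symbols, run-length limited codes and balanced codes. The spectral density is
\[
S(\omega)=\lim_{N\to\infty}\frac1N\,\E\Bigl|\sum_{n<N}b_ne^{in\omega}\Bigr|^2,\qquad\omega\notin2\pi\Z .
\]
The code has a \emph{null} at $\omega\in\R$ if there is a function $\xi$ on the vertices with
\begin{equation}\label{null}
b(e)=\xi(v)-e^{i\omega}\xi(v')\qquad\text{for every edge }e:v\to v'.
\end{equation}
For $\omega\notin2\pi\Z$ this is equivalent to $S(\omega)=0$; see \cite{MS} and Sec.~\ref{s5}. For independent symbols $S$ is constant and equals their variance.

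Every unforced solution that starts at a point $u$ near $\T$ approaches $U(\Theta(u)+(2\pi t,0))$, where $\Theta=(\Theta_1,\Theta_2)$ is the asymptotic phase (Lemma~\ref{phase}). The forced solutions considered below start within a fixed small distance $\delta$ of $\T$, at a point that does not depend on the message. Lifting $\Theta(u(t))$ continuously, we define the \emph{timing error} and the relative wave phase by
\[
\psi_n=\Theta_1(u(nT))-2\pi n,\qquad \varphi_n=n\omega-\Theta_2(u(nT)).
\]
The message is \emph{locked} if $(\psi_n)$ is bounded. Limits below are taken along arbitrary sequences of parameters and initial states with $\psi_0\to\psi^0$. The words ``for small $\gamma$'' and ``for small $\eps$'' refer to all sufficiently late members of such a sequence.

Fix a detuning $\alpha_*$ and put $\sigma_*(t)=e^{i\alpha_*t}a(2\pi t)$. Start at $u_0(\psi)$ and inject the finite signal $\sum_{k<N}z_k\sigma_*(t-k)$ with small $z\in\C^N$. The resulting shift of $\Theta_1$, relative to the unforced motion, has the Taylor expansion
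\begin{equation}\label{taylor}
\Re\Bigl(A(\psi)\sum_{k<N}z_k\Bigr)+Q_N(\psi,z)+O(|z|^3).
\end{equation}
This defines a periodic complex function $A$ and real quadratic forms $Q_N$. Given a path and an angle $\varphi$, we always take $z_k=e^{i(\varphi+k\alpha_*)}b_k$, and $\langle\cdot\rangle$ denotes the mean over $\varphi$. Put
\begin{equation}\label{GD}
G(\psi)=\lim_{N\to\infty}\frac1N\langle\E\,Q_N(\psi,z)\rangle,\qquad
D(\psi)=\frac14S(\alpha_*)|A(\psi)|^2 .
\end{equation}
A series for $G$ is given in \eqref{series}. For \eqref{ode} one has
\[
A(\psi)=2\int_0^1\partial_y\Theta_1(u_0(\psi+2\pi t))\,\sigma_*(t)\,dt,
\]
where $\partial_y$ is the Wirtinger derivative. Unless $\partial_y\Theta_1$ vanishes identically on the wave, the equation $A(\psi)=0$ imposes two real conditions on $a$ for each $\psi$. By transversality, $A$ then has no zeros for an open dense set of pulses.

The first theorem concerns codes without a null.

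\begin{theorem}\label{T1}
Let $\alpha_*\notin\pi\Z$ and $S(\alpha_*)>0$, and let $A$ have no zeros.

(i) There is $\gamma_*>0$ such that, whenever $0<\gamma<\gamma_*$ and $|\alpha-\alpha_*|+|\beta-2\pi|<\gamma_*$, almost every message is not locked.

(ii) Let $\gamma\to0$, $\alpha\to\alpha_*$ and $(\beta-2\pi)/\gamma^2\to\Delta$. Then $\psi_n$, interpolated linearly as a function of $\tau=\gamma^2n$, converges in law to the diffusion that starts at $\psi^0$ and has the generator
\[
\mathcal L=D(\psi)\,\partial_\psi^2+(G(\psi)-\Delta)\,\partial_\psi .
\]

(iii) Put $\Psi(\psi)=\int_0^\psi(G-\Delta)/D$ and
\[
\varrho(\psi)=\frac{c_\Delta}{D(\psi)}\int_\psi^{\psi+2\pi}e^{\Psi(\psi)-\Psi(\theta)}d\theta,\qquad
J(\Delta)=2\pi c_\Delta\bigl(1-e^{-\Psi(2\pi)}\bigr),
\]
where $c_\Delta$ is chosen so that $\int_0^{2\pi}\varrho=1$. Let $\chi$ be continuous and $2\pi$-periodic, and let $\eta>0$. In the limit of (ii), for small $\gamma$, almost surely
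\[
\limsup_{n\to\infty}\Bigl|\frac1n\sum_{k<n}\chi(\psi_k)-\int_0^{2\pi}\chi\varrho\Bigr|\le\eta,\qquad
\limsup_{n\to\infty}\Bigl|\frac{\psi_n}{\gamma^2n}-J(\Delta)\Bigr|\le\eta .
\]
\end{theorem}

The limiting jitter distribution $\varrho$ is positive everywhere and does not depend on the injected power. The frequency mismatch $J$ vanishes only at $\Delta=\int_0^{2\pi}G/D\big/\int_0^{2\pi}1/D$. So even if we ask only for equal mean frequencies, the locking interval collapses to a point on the scale $\gamma^2$.

The next two theorems hold in each of the following regimes.
\begin{itemize}
\item[(N)] \emph{Spectral null.} The code satisfies \eqref{null} at $\alpha_*$, $\eps=\gamma^2\to0$, and $(\alpha-\alpha_*)/\gamma\to\nu$. If $\alpha_*/\pi$ is rational we require $\nu\ne0$. For a path $\mathbf e$ of length $N$ put
\[
\Gamma_N(\psi,\varphi,\mathbf e)=Q_N(\psi,z)+\nu\,\Re\Bigl(iA(\psi)\sum_{k=1}^Ne^{i(\varphi+k\alpha_*)}\xi(v_k)\Bigr).
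\]
\item[(L)] \emph{Large detuning.} The equation is \eqref{ode}, the code is arbitrary, and $a\in C_c^\infty(0,2\pi)$. Moreover $\alpha\to\infty$, $\eps=\gamma^2/\alpha^2\to0$, and $\gamma\ge\alpha^{-K}$ for some fixed integer $K\ge0$. Put $\Gamma_N=G_0(\psi)\sum_{k<N}|b_k|^2$, where
\[
G_0(\psi)=\frac1{2\pi}\int_0^{2\pi}\partial_x\Theta_1(u_0(\psi+\theta))\,g(x_0(\psi+\theta))\,|a(\theta)|^2d\theta
\]
is the locking function of \cite{RSTTY}.
\end{itemize}
In both regimes we let $(\beta-2\pi)/\eps\to\Delta$ and define
\begin{equation}\label{limits}
\begin{aligned}
\oG(\psi)&=\lim_{N\to\infty}\frac1N\langle\max_{\mathbf e}\Gamma_N\rangle,&
\uG(\psi)&=\lim_{N\to\infty}\frac1N\langle\min_{\mathbf e}\Gamma_N\rangle,\\
G(\psi)&=\lim_{N\to\infty}\frac1N\langle\E\,\Gamma_N\rangle,&
\Lambda(\psi,p)&=\lim_{N\to\infty}\frac1N\langle\log\E\,e^{p\Gamma_N}\rangle .
\end{aligned}
\end{equation}
These functions are continuous and $2\pi$-periodic in $\psi$, and $\uG\le G\le\oG$. In regime (N), $G$ agrees with \eqref{GD}.

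\begin{theorem}\label{T2}
Assume (N) or (L).

(i) If $\min\oG<\Delta<\max\uG$, then for small $\eps$ every message is locked. More precisely, if $\psi^-<\psi^0<\psi^+$ and $\oG(\psi^+)<\Delta<\uG(\psi^-)$, then $\psi^-<\psi_n<\psi^+$ for all $n$ and all messages.

(ii) If $\Delta<\min\oG$ or $\Delta>\max\uG$, then for small $\eps$ almost every message is not locked.
\end{theorem}

Cycle slips may nevertheless be very rare. To measure this, put
\[
H(\psi,p)=\Lambda(\psi,p)-\Delta p,\qquad
p_\pm(\psi)=\sup\{p\ge0:\ H(\psi,\pm p)\le0\}\in[0,\infty].
\]

\begin{theorem}\label{T3}
Assume (N) or (L), and let the message be random.

(i) If $\Delta\notin[\min G,\max G]$, there is $c>0$ such that for small $\eps$, almost surely, $\liminf_{n\to\infty}|\psi_n|/n\ge c\eps$.

(ii) Let $I=[\psi^-,\psi^+]$ contain $\psi^0$ and $\psi^*$ in its interior. Suppose that $G>\Delta$ on $(\psi^-,\psi^*)$ and $G<\Delta$ on $(\psi^*,\psi^+)$. Then for every $\eta>0$ there are $c,C>0$ such that, with probability tending to one,
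\[
|\psi_n-\psi^*|<\eta\qquad\text{for all }n\text{ with }C/\eps\le n\le e^{c/\eps}.
\]

(iii) Suppose in addition that $\min_I\oG\ne\Delta\ne\max_I\uG$. Let $n_I$ be the first $n$ with $\psi_n\notin I$. Then $\eps\log n_I\to V$ in probability and $\eps\log\E\,n_I\to V$, where
\[
V=\min\Bigl\{\int_Ip_+\,d\psi,\ \int_Ip_-\,d\psi\Bigr\}\in(0,\infty].
\]
\end{theorem}

Near a null, the locking region in the three-dimensional parameter space is therefore described asymptotically by
\[
\alpha=\alpha_*+\nu\gamma,\qquad\beta=2\pi+\Delta\gamma^2,\qquad\min\oG<\Delta<\max\uG .
\]
The function $\oG$ is convex in $\nu$, the function $\uG$ is concave, and both are even (replace $\varphi$ by $\varphi+\pi$). Hence the interval can only shrink as $|\nu|$ grows. The function $G$ does not depend on $\nu$.

In regime (L) the limits \eqref{limits} can be read off from the graph.

\begin{corollary}
Let $\varkappa=\E|b_0|^2$, and let $\varkappa_-$ and $\varkappa_+$ be the least and the greatest mean of $|b|^2$ over a cycle of the graph. In regime (L),
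\[
G=\varkappa G_0,\qquad\oG=\max_\pm\varkappa_\pm G_0,\qquad\uG=\min_\pm\varkappa_\pm G_0,
\]
and $e^{\Lambda(\psi,p)}$ is the Perron eigenvalue of the matrix $\bigl(\sum_{e:v\to v'}\pi(e)e^{p|b(e)|^2G_0(\psi)}\bigr)_{v,v'}$. If $G_0$ changes sign, the locking interval of Theorem~\ref{T2} is $\varkappa_-\min G_0<\Delta<\varkappa_-\max G_0$.
\end{corollary}

We illustrate the theorems by three kinds of data, assuming that $G_0$ changes sign.

\emph{On--off keying.} For independent symbols in $\{0,1\}$ we have $\Lambda=\log(1-\varkappa+\varkappa e^{pG_0})$ and $\varkappa_-=0$. The locking interval is empty. The clock is still held for an exponentially long time on the interval of \cite{RSTTY} scaled by $\varkappa$. If runs of more than $k$ zeros are forbidden, every message is locked on that interval scaled by $1/(k+1)$.

\emph{Phase keying.} If $|b_n|=1$, then in regime (L) the whole interval of \cite{RSTTY} survives for every message. For independent nonconstant symbols, however, Theorem~\ref{T1} destroys it as $\gamma\to0$ at any fixed admissible detuning. So a lower bound on $\gamma$ is necessary for such data.

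\emph{Precoding.} Let $\alpha_*\notin\pi\Z$, let $d_n\in\{0,1\}$ be independent fair bits, and compare
\begin{equation}\label{precode}
b_n=1+\eta\,d_n\qquad\text{with}\qquad b_n=1+\eta\,(d_n-e^{i\alpha_*}d_{n+1}).
\end{equation}
Both signals carry one bit per pulse. If $A$ has no zeros, the first is almost surely not locked at small amplitude, however small $\eta>0$ is. The second has a null at $\alpha_*$. By Lemma~\ref{example}, under a mild condition it has a nonempty locking interval for small $\eta$, in which all bit sequences are locked at arbitrarily small amplitude.

The theorems leave out the endpoints of the intervals and the borderline cases excluded in Theorem~\ref{T3}(iii). For codes without a null they leave out $\alpha_*\in\pi\Z$ and pulses for which $A$ has zeros. For codes with a null they leave out $\nu=0$ with rational $\alpha_*/\pi$.

\section{Local coordinates}\label{s3}

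\begin{lemma}\label{phase}
For every $k$ there is a neighborhood of $\T$ and a $C^k$ map $\Theta$ from it to $(\R/2\pi\Z)^2$, with bounded derivatives, such that $\Theta\circ U=\mathrm{id}$ and, for $u$ near $\T$ and $t\ge0$,
\begin{gather}
\Theta(R_\varphi\Phi_t(u,0))=\Theta(u)+(2\pi t,\varphi),\label{equiv}\\
\|\Phi_t(u,0)-U(\Theta(u)+(2\pi t,0))\|\le Ce^{-\kappa t}\dist(u,\T),\label{attr}
\end{gather}
with some $\kappa>0$. The powers of $\mathsf M(\psi)=D_u\Phi_1(u_0(\psi),0)$ converge in norm exponentially fast, uniformly in $\psi$.
\end{lemma}

\begin{proof}
The map $P=\Phi_1(\cdot,0)$ fixes every point of $\T$. Fix $\theta_0$ and put $\mathsf M=DP(U(\theta_0))$. By (A3), $X=X^c\oplus X^s$, where $X^c$ is the range of $DU(\theta_0)$, $\mathsf M=I$ on $X^c$, and the spectral radius of $\mathsf M$ on $X^s$ is less than some $\rho<1$. Let $\mathcal Y$ be the space of sequences $\mathsf y=(\mathsf y_n)_{n\ge0}$ in $X$ with the norm $\sup_n\rho^{-n}\|\mathsf y_n\|$. Consider
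\[
\mathcal E(\theta,\mathsf y)=\Bigl(U(\theta)+\mathsf y_0,\ \bigl(\mathsf y_{n+1}-P(U(\theta)+\mathsf y_n)+U(\theta)\bigr)_{n\ge0}\Bigr)\in X\times\mathcal Y .
\]
Since $P(U+\mathsf y_n)-U=\int_0^1DP(U+\tau\mathsf y_n)\mathsf y_n\,d\tau$, condition (A2) shows that $\mathcal E$ is $C^k$ near $(\theta_0,0)$.

The derivative of $\mathcal E$ at $(\theta_0,0)$ is invertible. Indeed, the equations $DU(\theta_0)\theta+\mathsf y_0=u$ and $\mathsf y_{n+1}-\mathsf M\mathsf y_n=\mathsf f_n$ have the unique solution in $\R^2\times\mathcal Y$ given by
\[
\mathsf y_n^c=-\sum_{j\ge n}\mathsf f_j^c,\qquad
\mathsf y_n^s=\mathsf M^nu^s+\sum_{j<n}\mathsf M^{n-1-j}\mathsf f_j^s,\qquad
DU(\theta_0)\theta=u^c-\mathsf y_0^c .
\]
Hence $(\Theta(u),\mathsf y(u))=\mathcal E^{-1}(u,0)$ is $C^k$ near $U(\theta_0)$, and
\[
P^n(u)=U(\Theta(u))+\mathsf y_n(u).
\]
As $U(\Theta(u))=\lim P^n(u)$, the local definitions of $\Theta$ agree. Finitely many of them cover $\T$. The map $P$ commutes with $R_\varphi$ and with the unforced flow, which gives \eqref{equiv}. Since $\mathsf y(u)=0$ on $\T$, we get \eqref{attr} for integer $t$, and then for all $t$ by (A2). Differentiating the last display gives the statement about $\mathsf M(\psi)$.
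\end{proof}

Let $d(t)=\dist(u(t),\T)$ for a forced solution, and choose $t_1$ with $Ce^{-\kappa t_1}\le1/2$. The $L^2$ norm of $s$ on an interval of length $t_1$ is $O(\gamma)$. So (A2) and \eqref{attr} give $d(t+t_1)\le d(t)/2+C\gamma$, and $d(t+t')\le C(d(t)+\gamma)$ for $0\le t'\le t_1$, as long as $d(t)$ is small. Thus there is $\delta>0$ such that, for small $\gamma$, every solution with $d(0)<\delta$ exists for all $t\ge0$ and satisfies
\begin{equation}\label{near}
d(t)\le C\gamma
\end{equation}
after a transient of $O(\log(1/\gamma))$ symbols.

If $\beta-2\pi=O(\gamma)$, the timing error changes by $O(\gamma\log(1/\gamma))=o(1)$ during the transient. All later estimates are uniform in the preceding part of the message. We therefore discard the transient and assume \eqref{near} for $t\ge0$. In regime (L) the same is done in the proof of Lemma~\ref{large}.

\section{Averaging}\label{s4}

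For a small signal $s$ supported in $[0,t]$ define the phase response
\[
\mathcal R(u,s)=\Theta(\Phi_t(u,s))-\Theta(u)-(2\pi t,0)\in\R^2 .
\]
By \eqref{equiv} it does not change when $t$ is increased. Hence it is a $C^4$ function of $(u,s)$ that does not involve $\beta$. We have $\mathcal R(u,0)=0$ and $\mathcal R(R_\varphi u,e^{i\varphi}s)=\mathcal R(u,s)$. For a second signal $s'$ supported in $[0,\infty)$,
\begin{equation}\label{add}
\mathcal R(u,s+s'(\cdot-t))=\mathcal R(u,s)+\mathcal R(\Phi_t(u,s),s').
\end{equation}

Put $\sigma(t)=e^{i\alpha t}a(\beta t)$. Then $s(t)=\gamma\sum_nb_ne^{in\omega}\sigma(t-nT)$, and $\sigma\to\sigma_*$ in $L^2$ as $(\alpha,\beta)\to(\alpha_*,2\pi)$. Let $\ell(u,z)=D_s\mathcal R(u,0)[z\sigma]$ for $z\in\C$, and write
\[
\ell(u_0(\psi),z)=\bigl(\Re(\tilde A(\psi)z),\ \Re(\tilde B(\psi)z)\bigr).
\]
For $\sigma=\sigma_*$ we write $\ell_*$ instead of $\ell$, and $\tilde A$ becomes $A$. The functions $\tilde A,\tilde B$ are bounded in $C^2$, and $\tilde A\to A$ uniformly.

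\begin{lemma}\label{struct}
There are real bilinear forms $q_m$ on $\C$, $0\le m\le\infty$, depending continuously on $\psi$, such that
\begin{equation}\label{QN}
Q_N(\psi,z)=\sum_{0\le j\le k<N}q_{k-j}(z_j,z_k),\qquad \|q_m-q_\infty\|\le C\rho^m,
\end{equation}
with some $\rho<1$.
\end{lemma}

\begin{proof}
By \eqref{add}, the shift \eqref{taylor} equals $\sum_k\mathcal R_1(u(k),z_k\sigma_*)$. Here
\[
u(k)=u_0(\psi)+\sum_{j<k}\mathsf M(\psi)^{k-1-j}w(z_j)+O(|z|^2),\qquad w(z)=D_s\Phi_1(u_0(\psi),0)[z\sigma_*].
\]
Expanding to second order gives \eqref{taylor} and \eqref{QN} with
\begin{align*}
q_0(z,z')&=\tfrac12D_s^2\mathcal R_1(u_0(\psi),0)[z\sigma_*,z'\sigma_*],\\
q_m(z,z')&=D_u\ell_{*,1}(u_0(\psi),z')\bigl[\mathsf M(\psi)^{m-1}w(z)\bigr],\qquad m\ge1 .
\end{align*}
The convergence of $q_m$ follows from Lemma~\ref{phase}.
\end{proof}

From here on all estimates are uniform in $n$ and in the message. \emph{Constants in $O(\cdot)$ do not depend on the word length $N$.} Terms $O_N(\cdot)$ and $o(\cdot)$ refer to the parameter limit with $N$ fixed.

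\begin{lemma}\label{word}
Let $\gamma\to0$, $\alpha\to\alpha_*$ and $\beta\to2\pi$. Put
\[
Z=\sum_{k<N}e^{i(\varphi_n+k\omega)}b_{n+k},\qquad z_k=e^{i(\varphi_n+k\alpha_*)}b_{n+k}.
\]
Then
\begin{equation}\label{w1}
\psi_{n+N}-\psi_n=-NT(\beta-2\pi)+\gamma\bigl(\Re(A(\psi_n)Z)+o(1)\bigr).
\end{equation}
If moreover $(\beta-2\pi)/\gamma^2\to\Delta$, then
\begin{align}
\psi_{n+N}-\psi_n&=\gamma\,\Re(\tilde A(\psi_n)Z)+\gamma^2\bigl(Q_N(\psi_n,z)-N\Delta+O(1)+o(1)\bigr),\label{w2}\\
\varphi_{n+N}-\varphi_n&=N\omega-\gamma\,\Re(\tilde B(\psi_n)Z)+O_N(\gamma^2).\label{w3}
\end{align}
\end{lemma}

\begin{proof}
Let $u$ be the state $u(nT)$ rotated by the angle $-\Theta_2(u(nT))$. Then $\Theta(u)=(\psi_n,0)$, and $u=u_0(\psi_n)+O(\gamma)$ by \eqref{near}. Put $\tilde z_k=e^{i(\varphi_n+k\omega)}b_{n+k}$ and $\tilde s=\sum_{k<N}\tilde z_k\sigma(\cdot-kT)$. By equivariance,
\[
\psi_{n+N}-\psi_n=-NT(\beta-2\pi)+\mathcal R_1(u,\gamma\tilde s),\qquad
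\varphi_{n+N}-\varphi_n=N\omega-\mathcal R_2(u,\gamma\tilde s).
\]
Taylor's formula and \eqref{add} give
\[
\mathcal R(u,\gamma\tilde s)=\gamma\sum_{k<N}\ell(\Phi_{kT}(u,0),\tilde z_k)+\frac{\gamma^2}2D_s^2\mathcal R(u,0)[\tilde s,\tilde s]+O_N(\gamma^3).
\]
By \eqref{attr}, replacing $\Phi_{kT}(u,0)$ by $u_0(\psi_n+2\pi kT)$ changes the sum by at most $C\gamma\sum_ke^{-\kappa kT}=O(\gamma)$, independently of $N$. This yields \eqref{w1}.

If $T=1+O(\gamma^2)$, we may further replace $u_0(\psi_n+2\pi kT)$ by $u_0(\psi_n)$. This changes $\mathcal R$ by $O_N(\gamma^3)$. Finally, $\tilde s-\sum_kz_k\sigma_*(\cdot-k)\to0$ in $L^2$. So the first component of the quadratic term is $\gamma^2(Q_N(\psi_n,z)+o(1))$, and \eqref{w2}, \eqref{w3} follow.
\end{proof}

\begin{lemma}\label{large}
In regime (L), after a transient during which $\psi_n$ changes by $o(1)$,
\[
\psi_{n+1}-\psi_n=\eps\bigl(|b_n|^2G_0(\psi_n)-\Delta+o(1)\bigr).
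\]
\end{lemma}

\begin{proof}
Put $\mu=\gamma/\alpha$ and $a_b(t)=\sum_nb_na(\beta t-2\pi n)$. This function is smooth, with bounds independent of the message, and it vanishes near the times $nT$. Substitute $y=\tilde y-i\mu e^{i\alpha t}a_b$ and $\tilde u=(x,\tilde y)$. Then $\tilde u(nT)=u(nT)$ and
\begin{equation}\label{tilde}
\begin{aligned}
\dot x&=f(x)+g(x)\bigl(|\tilde y|^2+\mu^2|a_b|^2+2\mu\,\Re(-i\overline{\tilde y}\,e^{i\alpha t}a_b)\bigr),\\
\dot{\tilde y}&=h(x)\tilde y-i\mu e^{i\alpha t}\bigl(h(x)a_b-\dot a_b\bigr).
\end{aligned}
\end{equation}
This is an $O(\mu)$ perturbation of the unforced system. As in Sec.~\ref{s3}, $\dist(\tilde u(t),\T)\le C\mu$ after a transient of length $O(\log(1/\mu))$, which we discard. By \eqref{equiv},
\[
\frac d{dt}\Theta_1(\tilde u)=2\pi+\mu^2|a_b|^2\,\partial_x\Theta_1(\tilde u)g(x)+\mu\,\Re\bigl(e^{i\alpha t}\Omega_0(\tilde u,t)\bigr).
\]
Here $\Omega_0$ is as smooth as we wish near $\T$, with uniform bounds, and vanishes for $t$ near the times $nT$.

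Let $F$ be the unforced vector field, and put
\[
\Omega_{j+1}=\partial_t\Omega_j+D_u\Omega_j\,F,\qquad \mathcal I_j=\int_{nT}^{(n+1)T}e^{i\alpha t}\Omega_j(\tilde u(t),t)\,dt .
\]
Integration by parts gives $\mathcal I_j=(i/\alpha)\mathcal I_{j+1}+O(\mu/\alpha)$. After $K+2$ steps, $\mathcal I_0=O(\mu/\alpha+\alpha^{-K-2})$. This is $O(\mu/\alpha)$, because $\gamma\ge\alpha^{-K}$.

On the same time interval, $\tilde u(t)$ is a rotation of $u_0(\psi_n+\beta t)$ up to $O(\mu)$. The function $\partial_x\Theta_1$ is invariant under rotations. Hence
\begin{equation}\label{onebit}
\psi_{n+1}-\psi_n=-T(\beta-2\pi)+\mu^2|b_n|^2G_0(\psi_n)+O(\mu^3+\mu^2/\alpha),
\end{equation}
which proves the lemma.
\end{proof}

\section{Existence of the limit functions}\label{s5}

Let $\F_n$ be the $\sigma$-field generated by $v_0,e_0,\dots,e_{n-1}$. The variables $v_n,\psi_n,\varphi_n$ are $\F_n$-measurable. Since $\mathsf P$ is primitive, $\mathsf P^j$ converges exponentially fast to a projection $\Pi$ of rank one. Consequently
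\begin{equation}\label{geom}
\sum_{j<N}\mathsf P^j=N\Pi+O(1),\qquad \sum_{j<N}e^{ij\theta}\mathsf P^j=O(1)\quad\text{for fixed }\theta\notin2\pi\Z .
\end{equation}
For $\omega\notin2\pi\Z$ let $\xi_\omega$ be the solution of $(I-e^{i\omega}\mathsf P)\xi_\omega(v)=\E_vb_0$. Then
\[
\tilde b_n=b_n-\xi_\omega(v_n)+e^{i\omega}\xi_\omega(v_{n+1})
\]
satisfies $\E[\tilde b_n|\F_n]=0$, and
\begin{equation}\label{mart}
\sum_{k<N}e^{ik\omega}b_k=\xi_\omega(v_0)-e^{iN\omega}\xi_\omega(v_N)+\sum_{k<N}e^{ik\omega}\tilde b_k .
\end{equation}
Thus $S(\omega)=\E|\tilde b_0|^2$. If this vanishes, \eqref{null} holds with $\xi=\xi_\omega$. Conversely, \eqref{null} makes the sums \eqref{mart} bounded, so that $S(\omega)=0$.

\begin{lemma}\label{moments}
Let $\alpha_*\notin\pi\Z$ and $Z=\sum_{k<N}z_k$. The function $G$ in \eqref{GD} exists and is continuous. Uniformly in $\psi,\varphi,v$,
\[
\E_vQ_N(\psi,z)=NG(\psi)+O(1),\qquad \E_v\bigl(\Re(A(\psi)Z)\bigr)^2=2ND(\psi)+O(\sqrt N).
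\]
If $D>0$ everywhere, there is $N$ with the following property. For all $\psi,\varphi,v$, some path of length $N$ from $v$ has $\Re(A(\psi)Z)\ge2$, and another has $\Re(A(\psi)Z)\le-2$.
\end{lemma}

\begin{proof}
Write $q_m(z,z')=\Re(c_m\bar zz'+c_m'zz')$. By \eqref{QN} and the Markov property,
\[
\E_vQ_N=\Re\sum_{j<N}\mathsf P^j\bigl(\chi_{N-1-j}+e^{2i(\varphi+j\alpha_*)}\chi'_{N-1-j}\bigr)(v),
\]
where
\[
\chi_m(v)=\sum_{k=0}^mc_ke^{ik\alpha_*}\E_v\bar b_0b_k,\qquad
\chi'_m(v)=\sum_{k=0}^mc'_ke^{ik\alpha_*}\E_vb_0b_k .
\]
The coefficients and the correlations converge exponentially as $k\to\infty$. Hence $\chi_m=\chi+e^{im\alpha_*}\hat\chi+O(\rho^m)$ with some $\rho<1$, and likewise for $\chi'_m$. The four resulting sums over $j$ are of the form \eqref{geom} with $\theta=0,-\alpha_*,2\alpha_*,\alpha_*$. Only the first of them grows. This proves the first formula, with
\begin{equation}\label{series}
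G=\Re\Bigl[\sum_{m\ge0}(c_mr_m-c_\infty r_\infty)e^{im\alpha_*}+\frac{c_\infty r_\infty}{1-e^{i\alpha_*}}\Bigr],
\end{equation}
where $r_m=\E\,\bar b_0b_m$ and $r_\infty=|\E b_0|^2$.

By \eqref{mart}, $\Re(AZ)=\mathcal M+O(1)$, where $\mathcal M=\sum_{k<N}\Re(Ae^{i(\varphi+k\alpha_*)}\tilde b_k)$ is a martingale with bounded increments. By \eqref{geom},
\[
\E_v\mathcal M^2=\frac12\sum_{k<N}\Bigl(|A|^2\E_v|\tilde b_k|^2+\Re\bigl(A^2e^{2i(\varphi+k\alpha_*)}\E_v\tilde b_k^2\bigr)\Bigr)=2ND+O(1).
\]
This gives the second formula. Also $\E_v\mathcal M^4=O(N^2)$. If $D>0$, H\"older's inequality gives
\[
\E_v|\mathcal M|\ge(\E_v\mathcal M^2)^{3/2}(\E_v\mathcal M^4)^{-1/2}\ge c\sqrt N
\]
for large $N$. Since $\E_v\mathcal M=0$, the variable $\mathcal M$ takes a value $\ge c\sqrt N/2$ and a value $\le-c\sqrt N/2$.
\end{proof}

Put $\lambda_N(\psi,\varphi,p)=\log\E\,e^{p\Gamma_N}$ and $C_*=-\log\min_e\pi(e)$.

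\begin{lemma}\label{pressure}
In regimes (N) and (L) the limits \eqref{limits} exist and are continuous, and $\Lambda$ is convex in $p$. Moreover,
\begin{gather}
\log\E_ve^{p\Gamma_N}=\lambda_N+O(1+|p|),\qquad\langle\lambda_N\rangle=N\Lambda+O(1+|p|),\label{p1}\\
pG\le\Lambda\quad(p\in\R),\qquad \Lambda\le pG+C|p|^{3/2}\quad(|p|\le1),\label{p2}\\
p\oG-C_*\le\Lambda\le p\oG\quad(p>0),\qquad p\uG-C_*\le\Lambda\le p\uG\quad(p<0).\label{p3}
\end{gather}
\end{lemma}

\begin{proof}
We claim that for a concatenation of paths of lengths $N$ and $N'$,
\begin{equation}\label{almost}
|\Gamma_{N+N'}(\psi,\varphi,\mathbf e\mathbf e')-\Gamma_N(\psi,\varphi,\mathbf e)-\Gamma_{N'}(\psi,\varphi+N\alpha_*,\mathbf e')|\le C .
\end{equation}
In regime (L) there is no dependence on $\varphi$ and the difference is zero. In regime (N) it equals, by \eqref{QN},
\[
\sum_{j<N\le k<N+N'}q_{k-j}(z_j,z_k)=q_\infty\Bigl(\sum_{j<N}z_j,\sum_{N\le k<N+N'}z_k\Bigr)+O(1).
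\]
Both inner sums are bounded by \eqref{null}, which proves the claim.

It follows that $|\Gamma_N|\le CN$, and that changing the first $r$ edges of a path changes $\Gamma_N$ by $O(r+1)$. Choose $r$ with $\mathsf P^r>0$ and condition on $v_r$. This gives the first estimate in \eqref{p1}. Two copies of the chain that start at different vertices can be coupled so that they coincide after a time with bounded mean. Therefore $\E_v\Gamma_N=\E\,\Gamma_N+O(1)$.

By \eqref{almost}, the sequences $\langle\lambda_N\rangle$ and $\langle\E\,\Gamma_N\rangle$ are additive in $N$ up to errors $O(1+|p|)$ and $O(1)$, respectively. A sequence that is additive up to a bounded error differs from a linear one by at most that error. This gives the second estimate in \eqref{p1} and $\langle\E\,\Gamma_N\rangle=NG+O(1)$. In particular $\Lambda$ and $G$ are continuous, and $\Lambda$ is convex in $p$.

Jensen's inequality gives $\Lambda\ge pG$. The sequence $\lambda_N^*=\langle\max_v\log\E_ve^{p\Gamma_N}\rangle$ is subadditive up to $C|p|$, and $\lambda^*_N/N\to\Lambda$. Using Hoeffding's lemma and $|\Gamma_N|\le CN$, we obtain
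\[
N\Lambda\le\lambda_N^*+C|p|\le NpG+C'|p|+C'p^2N^2 .
\]
The choice $N=\lceil|p|^{-1/2}\rceil$ proves \eqref{p2}.

The limits $\oG$ and $\uG$ exist by sub- and superadditivity. Every path of length $N$ has probability at least $ce^{-C_*N}$, which gives \eqref{p3}. Hence $\oG$ and $\uG$ are the uniform limits of $\Lambda/p$ as $p\to\pm\infty$, and so they are continuous.
\end{proof}

The last lemma of this section justifies the precoding example.

\begin{lemma}\label{example}
Let $\alpha_*\notin\pi\Z$, and let $G_1$ be the function \eqref{GD} for the constant message $b_n\equiv1$. If $G_1$ is not constant, then for fixed $\nu$ and small $\eta$ the second code in \eqref{precode} satisfies $\min\oG<\max\uG$.

For \eqref{ode} with $a\in C_c^\infty(0,2\pi)$ and nonconstant $G_0$, the function $G_1$ is not constant if $\alpha_*$ is large and $\dist(\alpha_*,\pi\Z)\ge1$.
\end{lemma}

\begin{proof}
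Take $v_n=d_n$. Then \eqref{null} holds with $\xi(d)=(1-e^{i\alpha_*})^{-1}+\eta d$. With $\zeta_k=e^{i(\varphi+k\alpha_*)}\xi(v_k)$ we have $z_k=\zeta_k-\zeta_{k+1}$, so
\[
Q_N=\sum_kq_0(z_k,z_k)+\sum_{j<k}(q_{k-j}-q_\infty)(z_j,z_k)+\sum_kq_\infty(\zeta_0-\zeta_k,z_k).
\]
Hence $\Gamma_N$ differs by $O(\eta N)$ from its value at $\eta=0$. Thus $\oG$ and $\uG$ both equal $G_1+O(\eta)$, which proves the first statement.

For the second statement, note that $w$ and $D_u\ell_*$ in Lemma~\ref{struct} are integrals of $e^{\pm i\alpha_*t}$ against smooth functions supported in $(0,1)$. They are therefore $O(\alpha_*^{-2})$, and \eqref{series} gives $G_1=\Re c_0+O(\alpha_*^{-4})$. Apply \eqref{onebit} to a single pulse $z\sigma_*$ with $|z|=1$, starting at $u_0(\psi)$, with $\gamma=1$ and $\beta=2\pi$. The shift is $\alpha_*^{-2}G_0(\psi)+O(\alpha_*^{-3})$. System \eqref{tilde} depends smoothly on $\mu$, uniformly in $\alpha$. By Taylor's formula in $\mu$, the same shift equals $\Re(Az)+q_0(z,z)+O(\alpha_*^{-3})$. Averaging over $|z|=1$ gives $\alpha_*^2G_1=G_0+O(1/\alpha_*)$.
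\end{proof}

\section{Investigation of the timing error}\label{s6}

Let $\gamma\to0$, $\alpha\to\alpha_*$ and $(\beta-2\pi)/\gamma^2\to\Delta$. Let $\phi\in C^2(\R)$ have bounded first and second derivatives, with $\phi''$ uniformly continuous. Let $\xi$ be a function on the vertices, bounded uniformly in the parameters. Put
\[
\phi_n=\phi(\psi_n)+\gamma\,\phi'(\psi_n)\,\Re\bigl(\tilde A(\psi_n)e^{i\varphi_n}\xi(v_n)\bigr),\qquad
\zeta_k=e^{i(\varphi_n+k\omega)}\xi(v_{n+k}).
\]
By \eqref{w2} and \eqref{w3}, both $\psi_{n+N}-\psi_n$ and $\varphi_{n+N}-\varphi_n-N\omega$ are $O(\gamma|Z|)+O_N(\gamma^2)$. So the correction term in $\phi_{n+N}$ equals
\[
\gamma\,\phi'(\psi_n)\,\Re(\tilde A(\psi_n)\zeta_N)+O(\gamma^2|Z|)+O_N(\gamma^3).
\]
Taylor's formula and \eqref{w2} now give
\begin{multline}\label{test}
\phi_{n+N}-\phi_n=\gamma\,\phi'\,\Re\bigl(\tilde A\,(Z+\zeta_N-\zeta_0)\bigr)\\
+\gamma^2\Bigl(\phi'\,(Q_N-N\Delta)+\tfrac12\phi''\,(\Re(AZ))^2+O(1+|Z|)+o(1)\Bigr),
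\end{multline}
where all functions of $\psi$ are evaluated at $\psi_n$.

\begin{lemma}\label{generator}
If $\alpha_*\notin\pi\Z$ and $\xi=\xi_\omega$, then
\[
\E[\phi_{n+N}-\phi_n|\F_n]=\gamma^2N\bigl(\mathcal L\phi(\psi_n)+O(N^{-1/2})+o(1)\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{mart}, the term $Z+\zeta_N-\zeta_0$ has conditional mean zero, and $\E[|Z|\,|\,\F_n]=O(\sqrt N)$. In the second line of \eqref{test} we may replace $\omega$ by $\alpha_*$ at the cost of $o(1)$. Then Lemma~\ref{moments} applies.
\end{proof}

\begin{lemma}\label{block}
Assume (N) or (L), and put $L=\lceil\eps^{-3/4}\rceil$. There are $\F_{jL}$-measurable variables $Y_j$ such that
\[
|Y_{j+1}-Y_j|\le C\eps L=o(1),\qquad \psi_n=Y_j+o(1)\quad(jL\le n\le(j+1)L).
\]
For every $W\in C^1(\R)$ with bounded and uniformly continuous derivative,
\begin{equation}\label{exp}
\log\E\bigl[e^{(W(Y_{j+1})-W(Y_j))/\eps}\,\big|\,\F_{jL}\bigr]=L\bigl(H(Y_j,W'(Y_j))+o(1)\bigr).
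\end{equation}
These estimates are uniform in $j$ and in the message.
\end{lemma}

\begin{proof}
Consider first regime (N). Take $\xi$ from \eqref{null} and $\phi(\psi)=\psi$, and write $\hat\psi_n$ for $\phi_n$. Since $(\omega-\alpha_*)/\gamma\to\nu$, we get from \eqref{null}
\[
Z+\zeta_N-\zeta_0=\bigl(1-e^{-i(\omega-\alpha_*)}\bigr)\sum_{k=1}^N\zeta_k=i\gamma\nu\sum_{k=1}^N\zeta_k+o(\gamma).
\]
In particular $|Z|=O(1)+o(1)$. So \eqref{test} becomes
\begin{equation}\label{normal}
\hat\psi_{n+N}-\hat\psi_n=\eps\bigl(\Gamma_N(\psi_n,\varphi_n,e_n\dots e_{n+N-1})-N\Delta+O(1)+o(1)\bigr).
\end{equation}
In regime (L) the same formula holds with $\hat\psi_n=\psi_n$, by Lemma~\ref{large}. Put $Y_j=\hat\psi_{jL}$. The case $N=1$ of \eqref{normal} gives the first two estimates.

In regime (N) put also $\hat\varphi_n=\varphi_n-\gamma\Re(\tilde B(\psi_n)e^{i\varphi_n}\xi(v_n))$. By \eqref{w3} and the identity for $Z$ above, $\hat\varphi_{n+1}-\hat\varphi_n=\omega+O(\eps)$. Hence $\varphi_{n+k}=\varphi_n+k\omega+o(1)$ for $0\le k\le L$.

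Fix $N$, put $n=jL$ and $N'=\lfloor L/N\rfloor$, and cut the block into words $\mathbf e^{(0)},\dots,\mathbf e^{(N'-1)}$ of length $N$ and a shorter remainder. Summing \eqref{normal} and using the uniform continuity of $\Gamma_N$, we obtain for every message
\[
\frac{Y_{j+1}-Y_j}{\eps}=\sum_{k<N'}\Gamma_N(Y_j,\varphi_n+kN\omega,\mathbf e^{(k)})-L\Delta+O(N')+o(L).
\]
Let $p$ be bounded and $\F_n$-measurable. Take conditional expectations word by word, beginning with the last, and use \eqref{p1}. This gives
\[
\log\E\bigl[e^{p(Y_{j+1}-Y_j)/\eps}\big|\F_n\bigr]=\sum_{k<N'}\lambda_N(Y_j,\varphi_n+kN\omega,p)-pL\Delta+O(N')+o(L).
\]

In regime (L), $\lambda_N$ does not depend on $\varphi$. In regime (N) we have $L|e^{im\omega}-1|\to\infty$ for each integer $m\ne0$. This is clear if $m\alpha_*\notin2\pi\Z$. Otherwise $\nu\ne0$ and $|e^{im\omega}-1|\sim|m\nu|\gamma$, while $L\sim\gamma^{-3/2}$. Approximating $\lambda_N$ uniformly by trigonometric polynomials in $\varphi$, we see that in both regimes the sum equals $N'\langle\lambda_N\rangle+o(L)$.

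By \eqref{p1}, the right-hand side is therefore $L(H(Y_j,p)+O(1/N)+o(1))$. Since $N$ is arbitrary, it is $L(H(Y_j,p)+o(1))$. Finally, $W(Y_{j+1})-W(Y_j)=W'(Y_j)(Y_{j+1}-Y_j)+o(\eps L)$, which proves \eqref{exp}.
\end{proof}

We shall use the following observation twice. Suppose that for fixed $N$ and $c>0$, after every finite history, some word of length $N$ moves the timing variable by at least $c$ in one fixed direction. Then for each $k$, after every history, a displacement of at least $kc$ within the next $kN$ symbols has conditional probability at least $e^{-C_*kN}$. By the conditional Borel--Cantelli lemma such a displacement occurs almost surely, for every $k$. Hence almost every message is not locked.

\medskip
\textbf{Proof of Theorem \ref{T1}.}
(i) Take $N$ from Lemma~\ref{moments}. By \eqref{w1}, if $\gamma_*$ is small and $\beta\le2\pi$, then after every history some word gives $\psi_{n+N}-\psi_n\ge\gamma$. If $\beta\ge2\pi$, some word gives $\psi_{n+N}-\psi_n\le-\gamma$. The observation above applies.

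(ii) Use Lemma~\ref{generator} with $\phi(\psi)=\psi$ and $N=1$. The process $\phi_n=\psi_n+O(\gamma)$ has increments $O(\gamma)$ with conditional means $O(\gamma^2)$. Hence
\[
\E|\phi_{n+k}-\phi_n|^4\le C(\gamma^4k^2+\gamma^8k^4),
\]
and the interpolated processes are tight by Kolmogorov's criterion.

Now let $\phi\in C_c^\infty(\R)$. By Lemma~\ref{generator}, on a bounded interval of slow time the sequence
\[
\phi(\psi_{jN})-\gamma^2N\sum_{k<j}\mathcal L\phi(\psi_{kN})
\]
differs from a martingale by $O(N^{-1/2})+o(1)$. Pass to the limit along a weakly convergent subsequence, and then let $N\to\infty$. Every limit law thus solves the martingale problem for $\mathcal L$ with initial point $\psi^0$. The coefficients are bounded and continuous, and $D$ is bounded away from zero. Under these conditions the martingale problem has a unique solution \cite[Theorem 7.2.1]{SV}.

(iii) Differentiation shows that $(G-\Delta)\varrho-(D\varrho)'=J/2\pi$. Hence $\int_0^{2\pi}\varrho\,\mathcal L\phi=0$ for periodic $\phi$, and $\int_0^{2\pi}(G-\Delta)\varrho=J$. The periodic kernel of $\mathcal L$ consists of the constants. By the Fredholm alternative there is a periodic $\phi\in C^2$ with $\mathcal L\phi=\chi-\int_0^{2\pi}\chi\varrho$. There is also $\phi\in C^2$ such that $\phi(\psi)-\psi$ is periodic and $\mathcal L\phi=J$.

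For either function, Lemma~\ref{generator} and the strong law for martingales with bounded increments give, almost surely,
\[
\limsup_{j\to\infty}\Bigl|\frac{\phi_{jN}}{\gamma^2Nj}-\frac1j\sum_{k<j}\mathcal L\phi(\psi_{kN})\Bigr|\le CN^{-1/2}+o(1).
\]
Within a word of length $N$ the timing error changes by $o(1)$. Choosing first $N$ large and then $\gamma$ small gives both assertions. \qed

\medskip
\textbf{Proof of Theorem \ref{T2}.}
(i) By continuity there is $\psi'\in(\psi^0,\psi^+)$ with $\oG(\psi')<\Delta$. By \eqref{p3} we can fix $p>0$ with $H(\psi,p)\le-C_*-1$ in a neighborhood of $\psi'$. Every admissible word of length $L$ has conditional probability at least $e^{-C_*L}$. So when $Y_j$ lies in this neighborhood, \eqref{exp} with $W(\psi)=p\psi$ gives
\[
p\,(Y_{j+1}-Y_j)/\eps\le L(-1+o(1))<0
\]
for \emph{every} such word. The steps of $Y_j$ are $o(1)$, so $Y_j$ never exceeds $\psi'$. Therefore $\psi_n<\psi^+$ for all $n$. The lower bound follows in the same way with $p<0$. If $\min\oG<\Delta<\max\uG$, suitable points $\psi^\pm$ exist by periodicity.

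(ii) Let $\Delta<\min\oG$. By \eqref{p3} there is $p>0$ with $H(\psi,p)\ge1$ for all $\psi$. By \eqref{exp}, after every history some word gives $Y_{j+1}-Y_j\ge\eps L/2p$. The observation above applies. The case $\Delta>\max\uG$ is symmetric. \qed

\medskip
\textbf{Proof of Theorem \ref{T3}.}
(i) Let $\Delta>\max G$; the other case is symmetric. By \eqref{p2} there are $p,c>0$ with $H(\psi,p)\le-2c$ for all $\psi$. Then \eqref{exp} gives $\E\,e^{p(Y_j-Y_0)/\eps}\le e^{-cLj}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $Y_j-Y_0\le-c\eps Lj/2p$ for all large $j$.

\emph{Proof of (ii) and of the lower bound in (iii).} Let $\psi\in(\psi^*,\psi^+)$. By \eqref{p2} and convexity, a number $p>0$ satisfies $H(\psi,p)<0$ exactly when $p<p_+(\psi)$. So $p_+$ is positive and lower semicontinuous on this interval. It vanishes on $(\psi^-,\psi^*)$, again by \eqref{p2}. The symmetric statements hold for $p_-$. In particular $V>0$.

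Fix $0<V'<V$. Approximate $p_\pm$ from below by positive continuous functions that tend to zero at $\psi^*$, and multiply them by constants in $(0,1)$. This yields a compact interval $I'\subset(\psi^-,\psi^+)$, with $\psi^0$ and $\psi^*$ in its interior, and a $C^1$ function $W$ with these properties:
\begin{itemize}
\item $W(\psi^*)=0$, and $W=V'$ at both ends of $I'$;
\item on $I'\setminus\{\psi^*\}$, the derivative $W'$ has the sign of $\psi-\psi^*$, and $H(\psi,W'(\psi))<0$.
\end{itemize}
Extend $W$ linearly outside $I'$. For small $\eps$ we have $W(Y_0)\le V'-c'$ with some $c'>0$.

Let $0<\eta'<V'/4$. On the part of $I'$ where $W\ge\eta'$ we have $H(\psi,W'(\psi))\le-2c$ with some $c>0$. Let $j_*$ be the first $j$ with $Y_j\notin I'$, and put $\Xi_j=\E[e^{W(Y_j)/\eps};\,j_*\ge j]$. Use \eqref{exp} where $W(Y_j)\ge\eta'$, and the bound on the step size elsewhere. This gives $\Xi_{j+1}\le e^{-cL}\Xi_j+e^{2\eta'/\eps}$, and so
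\begin{equation}\label{Xi}
\Xi_j\le e^{(V'-c')/\eps-cLj}+2e^{2\eta'/\eps}.
\end{equation}
Since $\Prob(j_*=j)\le e^{-V'/\eps}\Xi_j$, summation gives
\[
\Prob\bigl(j_*\le e^{(V'-3\eta')/\eps}\bigr)\to0 .
\]
For small $\eps$ we have $n_I\ge j_*$. As $V'$ and $\eta'$ are arbitrary, this proves the lower bound in (iii), both in probability and in the mean.

For $Lj\ge V'/c\eps$, estimate \eqref{Xi} gives $\Prob(W(Y_j)\ge4\eta',\,j_*\ge j)\le3e^{-2\eta'/\eps}$. The sum of these probabilities over $j\le e^{\eta'/\eps}$ tends to zero. Also $j_*>e^{\eta'/\eps}$ with probability tending to one. If $\eta'$ is small, the set $\{W<4\eta'\}$ lies within $\eta/2$ of $\psi^*$. This proves (ii).

\emph{Proof of the upper bound in (iii).} We may assume that $V=\int_Ip_+<\infty$, the other finite case being symmetric. If $\min_I\oG<\Delta$, then \eqref{p3} would give $p_+=\infty$ on a subinterval. By hypothesis it follows that $\oG>\Delta$ on $I$. By \eqref{p3}, $p_+$ is then bounded near $I$. It is upper semicontinuous there because $H$ is continuous.

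Given $\eta>0$, we can therefore choose a compact interval $I''$ containing $I$ in its interior, and a $C^1$ function $W$, linear outside $I''$, such that
\[
W'>p_+\ \text{ on }I'',\qquad\int_{I''}W'<V+\eta .
\]
By the definition of $p_+$ and compactness, $H(\psi,W'(\psi))\ge2c>0$ on $I''$. Let $j_*$ now be the exit index from $I''$. By \eqref{exp},
\[
\exp\bigl(W(Y_{j\wedge j_*})/\eps-cL(j\wedge j_*)\bigr)
\]
is a submartingale. For small $\eps$, the function $W$ varies by less than $V+\eta$ along the stopped path. Consequently
\[
e^{-(V+\eta)/\eps}\le\E\,e^{-cL(j\wedge j_*)}\le\Prob(j_*\le j)+e^{-cLj}.
\]
With $j=\lceil(V+2\eta)/c\eps L\rceil$, the probability of leaving $I''$ within $j$ blocks is thus at least $\frac12e^{-(V+\eta)/\eps}$. The same bound holds conditionally after any history that ends in $I''$. Hence
\[
\E\,n_I\le L\,\E\,j_*\le C\eps^{-1}e^{(V+\eta)/\eps}.
\]
Since $\eta$ is arbitrary, this gives the upper bound in the mean. Markov's inequality gives it in probability. \qed

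\end{document}
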